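# Helgason's theorem on random Fourier series beyond Kac type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helgason proved that a measure on a compact group lies in $L^2$ if all its random Fourier series are measures. Youn extended this to compact quantum groups of Kac type, obtained a weaker conclusion in general, and conjectured that the full conclusion always holds. We strengthen his theorem for every compact quantum group, and we show that our condition is necessary and sufficient on $SU_q(2)$. The conjecture is false: a coamenable compact quantum group satisfies Helgason's theorem if and only if it is of Kac type. On the other hand, we prove the full theorem for a family of non-Kac free orthogonal quantum groups.

## 1. Introduction

Let $\mathbb G$ be a compact quantum group with Haar state $h$, and let $M(\mathbb G)=C_r(\mathbb G)^*$. For $\alpha\in\operatorname{Irr}(\mathbb G)$, let $u^\alpha$ be a representative, with dimension $n_\alpha$, modular matrix $Q_\alpha$ and quantum dimension $d_\alpha=\operatorname{Tr}Q_\alpha=\operatorname{Tr}Q_\alpha^{-1}$. The Fourier coefficients of $f\in M(\mathbb G)$ are $\hat f(\alpha)_{jk}=f((u^\alpha_{kj})^*)$. For $B=(B_\alpha)\in\ell^\infty(\widehat{\mathbb G})$, consider the formal series
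$$f_B\sim\sum_\alpha d_\alpha\operatorname{Tr}\big(B_\alpha\hat f(\alpha)Q_\alpha u^\alpha\big).$$
Define
$$\mathcal H(\mathbb G)=\{f\in M(\mathbb G): f_U\in M(\mathbb G)\text{ for every unitary }U\},\qquad \|f\|_{\mathcal H}=\sup_{\|B\|\le1}\|f_B\|_{M(\mathbb G)}.$$
This norm is finite on $\mathcal H(\mathbb G)$; see Section 2. Plancherel's identity
$$\|f\|_2^2=\sum_\alpha d_\alpha\operatorname{Tr}\big(Q_\alpha\hat f(\alpha)^*\hat f(\alpha)\big)$$
gives $L^2(\mathbb G)\subset\mathcal H(\mathbb G)$. We say that $\mathbb G$ has the *Helgason property* if equality holds.

### Previous results

Compact groups have this property by Helgason [He], who extended a theorem of Littlewood for the circle; see also [FR]. Youn [Y1] proved it for all $\mathbb G$ of Kac type. For general $\mathbb G$ he proved
$$\sum_\alpha\frac{d_\alpha}{n_\alpha}\operatorname{Tr}\big(Q_\alpha\hat f(\alpha)^*\hat f(\alpha)\big)<\infty\qquad(f\in\mathcal H(\mathbb G)),\tag{1.1}$$
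and he conjectured that the factor $1/n_\alpha$ can be removed [Y1, §3.3].

He verified this for central $f$ when the irreducible characters satisfy $\inf_\alpha h(|\chi_\alpha|)>0$. He later proved Khintchine inequalities for central series on the Drinfeld–Jimbo deformations $G_q$ and on the non-Kac $O_F^+$ [Y2]. To my knowledge, (1.1) is the best previous result valid for all $\mathbb G$, and the Helgason property had not been decided for any non-Kac quantum group.

### New results

**Theorem A.** *Let $\mathbb G$ be any compact quantum group and $f\in\mathcal H(\mathbb G)$. Let $\rho_{\alpha,1}\le\dots\le\rho_{\alpha,n_\alpha}$ be the eigenvalues of $Q_\alpha$, and let $s_{\alpha,1}\ge\dots\ge s_{\alpha,n_\alpha}$ be the singular values of $\hat f(\alpha)Q_\alpha^{1/2}$. Then*
$$\sum_\alpha\sum_{i=1}^{n_\alpha}\Big(\frac1{\rho_{\alpha,i}}+\frac{n_\alpha}{\|Q_\alpha\|}\Big)s_{\alpha,i}^2\le8\|f\|_{\mathcal H}^2 .$$

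This contains both parts of Youn's theorem. The second weight gives the Kac case. The first gives (1.1), because $\sum_i s_{\alpha,i}^2/\rho_{\alpha,i}\ge(d_\alpha/n_\alpha)\sum_i s_{\alpha,i}^2$ by Chebyshev's sum inequality.

On $SU_q(2)$, Theorem A gains a factor of order $n_\alpha$ on the largest singular value, and the resulting condition is also sufficient.

**Theorem B.** *Let $0<q<1$. A formal Fourier series $f$ on $SU_q(2)$ belongs to $\mathcal H(SU_q(2))$ if and only if*
$$\sum_{n\ge0}d_n\,\big\|\hat f(n)Q_n^{1/2}\big\|_{\mathrm{op}}^2<\infty .$$
*This sum is equivalent to $\|f\|_{\mathcal H}^2$, with constants depending only on $q$. In particular:*

1. *The series $\sum_n\frac{\sqrt{d_n}}{n+1}\operatorname{Tr}(Q_n^{1/2}u^n)$ lies in $\mathcal H$ but not in $L^2$.*
2. *Weights $w_n\ge0$ satisfy $\sum_nw_n\operatorname{Tr}(Q_n\hat f(n)^*\hat f(n))<\infty$ for all $f\in\mathcal H$ if and only if $w_n=O(d_n/(n+1))$.*

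So the conjecture is false. The next theorem decides it for all coamenable quantum groups.

**Theorem C.**

1. *A coamenable compact quantum group has the Helgason property if and only if it is of Kac type.*
2. *If an arbitrary compact quantum group has the Helgason property, then $Q_\alpha$ and $Q_\alpha^{-1}$ have the same eigenvalues, with multiplicities, for every $\alpha$.*

Thus the property fails for every $G_q$ with $0<q<1$. It also fails for every free unitary quantum group whose fundamental modular matrix has a spectrum that is not symmetric under inversion. (This symmetry is studied in [K].)

Coamenability cannot be dropped from part 1.

**Theorem D.** *Let $F\in GL_N(\mathbb C)$ satisfy $F\bar F=\pm1$. Suppose that the largest eigenvalue $\Lambda$ of $F^*F$ satisfies $\Lambda>1$ and has multiplicity $m>\Lambda^2$. Then the non-Kac quantum group $O_F^+$ has the Helgason property.*

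An example is $F=\begin{pmatrix}0&\Lambda^{1/2}I_m\\ \Lambda^{-1/2}I_m&0\end{pmatrix}$ with $m\ge2$ and $1<\Lambda<\sqrt m$. We do not claim that the condition $m>\Lambda^2$ is optimal.

Theorems A and D use the noncommutative Grothendieck inequality. Theorems B and C(1) use a commutator estimate, Lemma 4.1. No result of [Y1] is needed.

## 2. Preliminaries

### Representations

We use the standard theory in [NT]. Representations are finite dimensional and unitary. The modular matrices $Q_w$ commute with intertwiners and satisfy $Q_{w\otimes w'}=Q_w\otimes Q_{w'}$.

We choose orthonormal bases in which $Q_w=\operatorname{diag}(\rho_j)$. For the representatives $u^\alpha$ we take the $\rho_j$ in increasing order. The conjugate representation
$$\bar w_{kj}=(\rho_k/\rho_j)^{1/2}w_{kj}^*\tag{2.1}$$
is unitary, and $Q_{\bar w}=Q_w^{-1}$. The orthogonality relations are
$$h\big((u^\alpha_{kj})^*u^\beta_{k'j'}\big)=\frac{\delta_{\alpha\beta}\delta_{kk'}\delta_{jj'}}{\rho_kd_\alpha},\qquad h\big(u^\alpha_{kj}(u^\beta_{k'j'})^*\big)=\frac{\delta_{\alpha\beta}\delta_{kk'}\delta_{jj'}\,\rho_j}{d_\alpha}.$$

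The inner product on $L^2(\mathbb G)$ is $\langle x,y\rangle=h(y^*x)$. We identify $x\in L^2(\mathbb G)$ with the functional $a\mapsto\langle ax,1\rangle$ in $L^1(\mathbb G)\subset M(\mathbb G)$, and write $\|x\|_1$ for its norm.

The elements $e^\alpha_{jk}=(d_\alpha\rho_k)^{1/2}u^\alpha_{kj}$ form an orthonormal basis of $L^2(\mathbb G)$. Put
$$C_\alpha(f)=\sqrt{d_\alpha}\,\hat f(\alpha)Q_\alpha^{1/2},\qquad\text{so that}\qquad C_\alpha(f)_{jk}=f\big((e^\alpha_{jk})^*\big).$$
Then $C_\alpha(f_B)=B_\alpha C_\alpha(f)$ and $\|f\|_2^2=\sum_\alpha\|C_\alpha(f)\|_{HS}^2$. An unadorned norm of an operator is the operator norm.

For a row vector $v$, put $e_j^\alpha(v)=\sum_kv_ke^\alpha_{jk}$. Let $E^\alpha_{ji}$ be the matrix units of $\ell^\infty(\widehat{\mathbb G})$. If $v_i$ is the $i$-th row of $C_\alpha(f)$, then
$$f_{E^\alpha_{ji}}\big(e^\alpha_j(v_i)^*\big)=|v_i|^2.\tag{2.2}$$

For a representation $w$ and a matrix $Y$, put
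$$\Phi_w(Y)=(\operatorname{Tr}\otimes\mathrm{id})\big((YQ_w^{1/2}\otimes1)w\big),$$
and abbreviate $\Phi_{u^\alpha}$ to $\Phi_\alpha$. Every $x\in\operatorname{Pol}(\mathbb G)$ equals $\sum_\alpha\sqrt{d_\alpha}\,\Phi_\alpha(C_\alpha(x))$. The definition gives
$$\Phi_w(Y)\Phi_{w'}(Y')=\Phi_{w\otimes w'}(Y\otimes Y'),\qquad \Phi_w(ZY)=\Phi_w(YZ)\quad(Z\in\operatorname{End}(w)).\tag{2.3}$$
If isometric intertwiners $V_s$ decompose $w$ into irreducibles $\gamma_s$, then
$$\Phi_w(Y)=\sum_s\Phi_{\gamma_s}(V_s^*YV_s),\qquad\text{and}\qquad\|\Phi_\gamma(X)\|_2=d_\gamma^{-1/2}\|X\|_{HS}.\tag{2.4}$$

We also need a standard partial trace identity. For irreducible $\beta$, any representation $u$, and $Z\in\operatorname{End}(u^\beta\otimes u)$,
$$(\mathrm{id}\otimes\operatorname{Tr})\big((1\otimes Q_u)Z\big)=d_\beta^{-1}\operatorname{Tr}\big((Q_\beta\otimes Q_u)Z\big)\,1.\tag{2.5}$$
To see this, apply $\operatorname{Tr}(Q_u\,\cdot)$ to the second leg of $(u^\beta_{13})^*Z_{12}u^\beta_{13}=u_{23}Z_{12}u_{23}^*$. By (2.1), $\sum_a\rho_au_{ab}u_{ac}^*=\delta_{bc}\rho_b$. Hence the left side of (2.5) commutes with $u^\beta$ and is scalar. Applying $\operatorname{Tr}(Q_\beta\,\cdot)$ determines the scalar.

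### Right multiplication

On $\operatorname{Pol}(\mathbb G)$ we have $h(xy)=h(y\sigma(x))$, where the automorphism $\sigma$ satisfies
$$\sigma(w_{kj})=\rho_k\rho_jw_{kj},\qquad\sigma(w_{kj}^*)=(\rho_k\rho_j)^{-1}w_{kj}^*.$$
Let $y\in\operatorname{Pol}(\mathbb G)$ be positive with $\sigma(y)=y$. Then $x\mapsto xy$ extends to the positive operator $R_y=JyJ$ on $L^2(\mathbb G)$, where $J$ is the modular conjugation. It commutes with $C_r(\mathbb G)$. Its spectral measure at the vector $1$ is the distribution of $y$ under $h$.

### The norm on $\mathcal H(\mathbb G)$

Every $B\in\ell^\infty(\widehat{\mathbb G})$ is a linear combination of four unitaries. So for $f\in\mathcal H(\mathbb G)$, the map $B\mapsto f_B$ takes $\ell^\infty(\widehat{\mathbb G})$ into $M(\mathbb G)$. As observed in [Y1], it is bounded by the closed graph theorem.

The space $\mathcal H(\mathbb G)$ is complete. Indeed, if a sequence of such maps converges in norm to $\Psi$, comparison of Fourier coefficients gives $\Psi(B)=\Psi(1)_B$. Since $\|f\|_{\mathcal H}\le\|f\|_2$, the open mapping theorem shows that the Helgason property implies
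$$\|f\|_2\le K\|f\|_{\mathcal H}\qquad(f\in\operatorname{Pol}(\mathbb G))\tag{2.6}$$
for some $K<\infty$.

For a finite family $z=(z_s)$ in a C\*-algebra, put $[z]^2=\|\sum z_s^*z_s\|+\|\sum z_sz_s^*\|$. The noncommutative Grothendieck inequality of Pisier [P] and Haagerup [Ha] says that every bounded bilinear form $V$ on a product of two C\*-algebras satisfies
$$\Big|\sum_sV(a_s,b_s)\Big|\le\|V\|\,[a]\,[b].$$
Applied to $V(B,a)=f_B(a)$, it gives
$$\Big|\sum_sf_{B_s}(y_s^*)\Big|\le\|f\|_{\mathcal H}\,[B]\,[y]\tag{2.7}$$
for finite families $B_s\in\ell^\infty(\widehat{\mathbb G})$ and $y_s\in C_r(\mathbb G)$.

## 3. Proof of Theorem A

We suppress $\alpha$ where possible. Unitarity of $\bar u$ and of $u$ gives, respectively,
$$\sum_j\rho_j^{-1}e_j(v)^*e_j(v)=d|v|^2,\qquad\sum_je_j(v)e_j(v)^*=d\sum_k\rho_k|v_k|^2 .$$
Consequently
$$\|e_j(v)\|^2\le d\rho_j|v|^2,\qquad\max\Big\{\Big\|\sum_je_j(v)^*e_j(v)\Big\|,\Big\|\sum_je_j(v)e_j(v)^*\Big\|\Big\}\le d\|Q\||v|^2.\tag{3.1}$$

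Replacing $f$ by $f_U$ changes neither $\|f\|_{\mathcal H}$ nor the singular values. So we may assume that the $i$-th row $v_i$ of $C_\alpha(f)$ satisfies $|v_i|^2=d_\alpha s_{\alpha,i}^2$. Let $\alpha$ run over a finite set, and put
$$S_1=\sum_{\alpha,i}\frac{s_{\alpha,i}^2}{\rho_{\alpha,i}},\qquad S_2=\sum_{\alpha,i}\frac{n_\alpha s_{\alpha,i}^2}{\|Q_\alpha\|}.$$

First apply (2.7) to the families
$$B_{\alpha,i}=E_{ii},\qquad y_{\alpha,i}=(d\rho_i)^{-1}e_i(v_i).$$
By (2.2), the left side is $S_1$. We have $[B]^2\le2$, and $[y]^2\le2S_1$ by (3.1). Hence $S_1\le4\|f\|_{\mathcal H}^2$.

Next use
$$B_{\alpha,i,j}=n^{-1/2}E_{ji},\qquad y_{\alpha,i,j}=n^{1/2}(d\|Q\|)^{-1}e_j(v_i).$$
Now the left side is $S_2$, while $[B]^2\le2$ and $[y]^2\le2S_2$. Hence $S_2\le4\|f\|_{\mathcal H}^2$. The finite set was arbitrary. ∎

## 4. A commutator estimate

Let $u$ be a representation, possibly reducible, with $Q_u=\operatorname{diag}(\rho_a)$. The positive elements $y_{ab}=u_{ab}u_{ab}^*$ are fixed by $\sigma$, and $\sum_by_{ab}=1$.

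**Lemma 4.1.** *Let $S=\operatorname{diag}(S_a)$ be real. For each $\beta\in\operatorname{Irr}(\mathbb G)$ choose a self-adjoint $Z_\beta\in\operatorname{End}(u^\beta\otimes u)$, and put*
$$T_\beta=1\otimes S-Z_\beta,\qquad\Omega_\beta=(\mathrm{id}\otimes\operatorname{Tr})(T_\beta^2).$$
*Then for all $a,b$ and all $x\in\operatorname{Pol}(\mathbb G)$, with $C_\beta=C_\beta(x)$,*
$$(S_a-S_b)^2\langle R_{y_{ab}}x,x\rangle\le2d_u^2\sum_\beta\operatorname{Tr}\big(\Omega_\beta(C_\beta C_\beta^*+C_\beta^*C_\beta)\big).$$

*Proof.* We first show that every finitely supported family of matrices $Y_\beta$ satisfies
$$\Big\|\sum_\beta\sqrt{d_\beta}\,\Phi_{u^\beta\otimes u}(Y_\beta)\Big\|_2^2\le d_u\sum_\beta\|Y_\beta\|_{HS}^2.\tag{4.1}$$
Let $N_{\beta\gamma}$ be the multiplicity of $\gamma$ in $u^\beta\otimes u$. Decompose this representation by isometries $V_{\beta\gamma s}$, $1\le s\le N_{\beta\gamma}$. By (2.4) and Cauchy–Schwarz, the $\gamma$-component of the sum in (4.1) has squared norm
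$$\Big\|\sum_{\beta,s}\sqrt{d_\beta/d_\gamma}\;V_{\beta\gamma s}^*Y_\beta V_{\beta\gamma s}\Big\|_{HS}^2\le\Big(\sum_\beta N_{\beta\gamma}\frac{d_\beta}{d_\gamma}\Big)\sum_{\beta,s}\|V_{\beta\gamma s}^*Y_\beta V_{\beta\gamma s}\|_{HS}^2 .$$
The first factor equals $d_u$ by Frobenius reciprocity. Summing over $\gamma$ proves (4.1).

Now put $X_\beta=C_\beta\otimes E_{ba}$. Since $\Phi_u(E_{ba})=\rho_a^{1/2}u_{ab}$, we have
$$\rho_a^{1/2}xu_{ab}=\sum_\beta\sqrt{d_\beta}\,\Phi_{u^\beta\otimes u}(X_\beta).$$
The commutator of $1\otimes S$ with $X_\beta$ is $(S_b-S_a)X_\beta$. By (2.3), $\Phi_{u^\beta\otimes u}$ vanishes on commutators with $Z_\beta$. Therefore
$$(S_b-S_a)\rho_a^{1/2}xu_{ab}=\sum_\beta\sqrt{d_\beta}\,\Phi_{u^\beta\otimes u}(T_\beta X_\beta-X_\beta T_\beta).\tag{4.2}$$
Moreover
$$\|T_\beta X_\beta\|_{HS}^2=\operatorname{Tr}\big(T_\beta^2(C_\beta C_\beta^*\otimes E_{bb})\big)\le\operatorname{Tr}(\Omega_\beta C_\beta C_\beta^*),$$
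and similarly $\|X_\beta T_\beta\|_{HS}^2\le\operatorname{Tr}(\Omega_\beta C_\beta^*C_\beta)$. Finally,
$$\langle R_{y_{ab}}x,x\rangle=h(x^*xu_{ab}u_{ab}^*)=\rho_a\rho_b\|xu_{ab}\|_2^2\le d_u\,\rho_a\|xu_{ab}\|_2^2 .$$
Applying (4.1) to (4.2) gives the result. ∎

## 5. Proof of Theorem C

### Part 1

The Kac case follows from Theorem A. Suppose that $\mathbb G$ is coamenable and not of Kac type. We show that (2.6) fails.

**Step 1: a bound for the $L^1$-norm.** Some $Q_\alpha$ has an eigenvalue less than $1$. By decomposing tensor powers, we can choose an irreducible $\alpha$ such that $Q_\alpha$ has an eigenvalue $\lambda$ as small as we wish. Let $m_\lambda$ be its multiplicity in $Q_\alpha$.

Put $u=u^\alpha\oplus\overline{u^\alpha}$. Fix an index $a$ in the first summand with $\rho_a=\lambda$, and let
$$y=\sum_{b:\ \rho_b=\lambda}y_{ab},\qquad\text{so that}\qquad1-y=\sum_{b:\ \rho_b\ne\lambda}y_{ab}.$$
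Then $0\le y\le1$. Only indices $b$ in the first summand contribute. Since $d_\alpha\ge m_\lambda/\lambda$, we get $h(y)=m_\lambda\lambda/d_\alpha\le\lambda^2$.

For $c\in C_r(\mathbb G)$ and $x\in L^2(\mathbb G)$,
$$\langle cx,1\rangle=\langle cx,R_y1\rangle+\langle cR_{1-y}x,1\rangle .$$
Both $R_y$ and $R_{1-y}$ are positive contractions, so
$$\|x\|_1\le\lambda\|x\|_2+\langle R_{1-y}x,x\rangle^{1/2}.\tag{5.1}$$

**Step 2: approximating $1\otimes Q_u$ by an intertwiner.** Since $u$ is self-conjugate, the multiplicities $N_{\beta\gamma}$ are symmetric in $\beta,\gamma$, and $L:=\|Q_u\|=\|Q_u^{-1}\|$. Let $P_{\beta\gamma}$ be the projection onto the $\gamma$-isotypic part of $u^\beta\otimes u$. Put
$$z_{\beta\gamma}=\frac{n_\beta d_\gamma}{n_\gamma d_\beta}=z_{\gamma\beta}^{-1},\qquad Z_\beta=\sum_\gamma z_{\beta\gamma}P_{\beta\gamma},\qquad A=1\otimes Q_u .$$
By (2.5),
$$\operatorname{Tr}(AP_{\beta\gamma})=N_{\beta\gamma}n_\beta d_\gamma/d_\beta=z_{\beta\gamma}\operatorname{Tr}P_{\beta\gamma}.$$
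It follows that $z_{\beta\gamma}\le L$ whenever $N_{\beta\gamma}\neq0$. It also follows that
$$\operatorname{Tr}(AZ_\beta^{-2})=\operatorname{Tr}Z_\beta^{-1},\qquad\operatorname{Tr}Z_\beta=\operatorname{Tr}A=\operatorname{Tr}A^{-1}.$$
Thus $D_\beta=A^{1/2}Z_\beta^{-1}-A^{-1/2}$ satisfies
$$\|D_\beta\|_{HS}^2=\operatorname{Tr}(AZ_\beta^{-2})-2\operatorname{Tr}Z_\beta^{-1}+\operatorname{Tr}A^{-1}=\operatorname{Tr}Z_\beta-\operatorname{Tr}Z_\beta^{-1}.$$

We use Lemma 4.1 with $S=Q_u$ and these $Z_\beta$. Since $T_\beta=A-Z_\beta=A^{1/2}D_\beta Z_\beta$,
$$\operatorname{Tr}\Omega_\beta\le L^3\sum_\gamma N_{\beta\gamma}n_\gamma(z_{\beta\gamma}-z_{\gamma\beta}).\tag{5.2}$$

**Step 3: cancellation.** We use the Kesten criterion for coamenability [B2], [NT, §2.7], and recall the short argument. The counit is a character of $C_r(\mathbb G)$. Hence $n_u=\dim u$ lies in the spectrum of the self-adjoint element $\chi_u=\sum_bu_{bb}$. On the closed span of the orthonormal family $(\chi_\beta^*)$, this element acts by the matrix $(N_{\beta\gamma})$. That subspace contains the separating vector $1$, so restriction to it preserves the spectrum.

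Therefore, for each $\varepsilon>0$, there is a finitely supported unit vector $\eta\ge0$ in $\ell^2(\operatorname{Irr}\mathbb G)$ with
$$\sum_{\beta,\gamma}N_{\beta\gamma}\eta_\beta\eta_\gamma\ge(1-\varepsilon)n_u .$$
Put $g_\beta=\eta_\beta/n_\beta$ and $\pi_{\beta\gamma}=N_{\beta\gamma}n_\beta n_\gamma$. Then $\pi$ is symmetric and $\sum_\gamma\pi_{\beta\gamma}=n_un_\beta^2$. So
$$\sum_{\beta,\gamma}\pi_{\beta\gamma}(g_\beta-g_\gamma)^2\le2\varepsilon n_u,\qquad\sum_{\beta,\gamma}\pi_{\beta\gamma}(g_\beta+g_\gamma)^2\le4n_u .$$
By (5.2), the symmetry of $\pi$, and Cauchy–Schwarz,
$$\sum_\beta g_\beta^2n_\beta\operatorname{Tr}\Omega_\beta\le L^3\sum_{\beta,\gamma}\pi_{\beta\gamma}z_{\beta\gamma}(g_\beta^2-g_\gamma^2)\le L^4n_u\sqrt{8\varepsilon}.\tag{5.3}$$

Define $f\in\operatorname{Pol}(\mathbb G)$ by $C_\beta(f)=g_\beta\sqrt{n_\beta}\,I$. Then $\|f\|_2=1$. For every contraction $B$ we have $\|C_\beta(f_B)\|^2\le g_\beta^2n_\beta$. Lemma 4.1 and (5.3) therefore give
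$$\langle R_{1-y}f_B,f_B\rangle\le4d_u^2L^4n_u\sqrt{8\varepsilon}\sum_{b:\ \rho_b\ne\lambda}(\rho_b-\lambda)^{-2}.$$
With $u$ fixed, choose $\varepsilon$ so small that the right side is at most $\lambda^2$. Then (5.1) yields $\|f\|_{\mathcal H}\le2\lambda$. Since $\lambda$ can be arbitrarily small, (2.6) fails.

### Part 2

Let $x=\sum C_{jk}e^\alpha_{jk}$ and $Q=Q_\alpha$. The elements $(e_{jk}^\alpha)^*$ are orthogonal, with squared norms $\rho_j\rho_k$. Since $h(cx)=h(\sigma^{-1}(x)c)$,
$$\|x\|_1\le\|\sigma^{-1}(x)^*\|_2=\|Q^{-1/2}CQ^{-1/2}\|_{HS}.$$
Take $C=Q^{p/2}$ with $p>1$. By (2.6) and Hölder's inequality for Schatten norms,
$$(\operatorname{Tr}Q^p)^{1/2}\le K\sup_{\|B\|\le1}\|Q^{-1/2}BQ^{(p-1)/2}\|_{HS}\le K(\operatorname{Tr}Q^{-p})^{\frac1{2p}}(\operatorname{Tr}Q^p)^{\frac{p-1}{2p}}.$$
Thus $\operatorname{Tr}Q_w^p\le K^{2p}\operatorname{Tr}Q_w^{-p}$ for irreducible $w$, and by additivity for all $w$.

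Apply this to $w^{\otimes k}$, take $k$-th roots and let $k\to\infty$. This gives $\operatorname{Tr}Q_w^p\le\operatorname{Tr}Q_w^{-p}$. Replacing $w$ by $\bar w$ gives equality for all $p>1$. The functions $p\mapsto t^p$, for distinct $t>0$, are linearly independent. Hence the two spectra agree with multiplicities. ∎

## 6. Proof of Theorem B

We recall standard facts about $SU_q(2)$ from [W] and [NT]. The irreducibles $u^n$, $n\ge0$, satisfy $u^n\otimes u^1\cong u^{n+1}\oplus u^{n-1}$, with $u^{-1}=0$. The space of $u^n$ has an orthonormal basis $\xi_0,\dots,\xi_n$ with $Q_n\xi_j=q^{n-2j}\xi_j$. In particular
$$q^{-n}\le d_n\le\frac{q^{-n}}{1-q^2},\qquad d_{n-1}\le q\,d_n.\tag{6.1}$$
Write $\epsilon_0,\epsilon_1$ for this basis when $n=1$. In terms of the usual generators,
$$u^1=\begin{pmatrix}\mathsf a^*&\mathsf c\\-q\mathsf c^*&\mathsf a\end{pmatrix}.$$
The distribution of $y=y_{01}=\mathsf c\mathsf c^*$ under $h$ is $(1-q^2)\sum_{k\ge0}q^{2k}\delta_{q^{2k}}$.

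The sum in Theorem B is $\sum_n\|C_n(f)\|^2$. Keeping only the largest singular value in Theorem A, and using (6.1), gives
$$(1-q^2)\sum_n\|C_n(f)\|^2\le8\|f\|_{\mathcal H}^2 .$$

For the converse, apply Lemma 4.1 with $u=u^1$ and $S=E_{00}$. For $Z_n$ take the projection onto the copy of $u^{n-1}$ in $u^n\otimes u^1$. Fix $n$ and put
$$a_j=\|Z_n(\xi_j\otimes\epsilon_1)\|^2,\qquad b_j=\|(1-Z_n)(\xi_j\otimes\epsilon_0)\|^2 .$$

For $j<n$, the vectors $\xi_j\otimes\epsilon_1$ and $\xi_{j+1}\otimes\epsilon_0$ span an eigenspace of $Q_n\otimes Q_1$ on which $Z_n$ has rank one. Hence $b_{j+1}=a_j$. By (2.5), for $0\le j\le n$,
$$q(1-b_j)+q^{-1}a_j=d_{n-1}/d_n\le q,$$
so $a_j\le q^2b_j$. Since $b_0\le1$, we obtain $a_j,b_j\le q^{2j}$.

The operator $T_n$ commutes with $Q_n\otimes Q_1$. So $\Omega_n$ commutes with $Q_n$, and is therefore diagonal. Its diagonal entries are $a_j+b_j\le2q^{2j}$.

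Let $W$ be the bounded diagonal operator $We^n_{jk}=(q^{2j}+q^{2k})e^n_{jk}$. Lemma 4.1 now gives $R_y\le4d_1^2W$. The square root is operator monotone, so $R_y^{1/2}\le2d_1W^{1/2}$. Each row and each column of a matrix has length at most its operator norm. Thus, for every polynomial $x$,
$$\|R_y^{1/4}x\|_2^2\le2d_1\sum_{n,j,k}(q^j+q^k)|C_n(x)_{jk}|^2\le\frac{4d_1}{1-q}\sum_n\|C_n(x)\|^2 .$$

The distribution of $y$ shows that $1=R_y^{1/4}\zeta$ for a vector $\zeta$ with
$$\|\zeta\|_2^2=(1-q^2)\sum_{k\ge0}q^{2k}q^{-k}=1+q .$$
Since $\langle cx,1\rangle=\langle cR_y^{1/4}x,\zeta\rangle$ for $c\in C_r(SU_q(2))$, we conclude that
$$\|x\|_1^2\le\frac{4d_1(1+q)}{1-q}\sum_n\|C_n(x)\|^2.\tag{6.2}$$

Now let $f$ be a formal series with $\sum_n\|C_n(f)\|^2<\infty$, and let $\|B\|\le1$. By (6.2), the partial sums of $f_B$ converge in $L^1$, and $\|f_B\|_1^2$ is at most the right side of (6.2) with $f$ in place of $x$. This proves the characterization and the equivalence of norms.

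In particular, the series with $C_n(f)=c_nI$ lies in $\mathcal H$ exactly when $(c_n)\in\ell^2$. For this series,
$$\operatorname{Tr}\big(Q_n\hat f(n)^*\hat f(n)\big)=(n+1)|c_n|^2/d_n .$$
Taking $c_n=1/(n+1)$ proves assertion 1. Letting $(c_n)$ range over $\ell^2$ proves necessity in assertion 2. Sufficiency follows from Theorem A. ∎

## 7. Proof of Theorem D

### Facts about $O_F^+$

By Banica [B1] (see also [NT, §2.5]), the irreducibles $u^n$, $n\ge0$, are self-conjugate and satisfy
$$u^n\otimes u^l\cong\bigoplus_{r=0}^{\min(n,l)}u^{n+l-2r}.$$
They act on subspaces $H_n\subset(\mathbb C^N)^{\otimes n}$, with orthogonal projections $p_n$, and $H_n\subset H_{n-r}\otimes H_r$.

The spectrum of each $Q_n$ is invariant under inversion, with multiplicities. The matrix $Q_1$ has the same eigenvalues as $F^*F$, so $\operatorname{Sp}Q_r\subset[\Lambda^{-r},\Lambda^r]$. The quantum dimensions satisfy (6.1), where $q\in(0,1)$ is defined by $q+q^{-1}=d_1$.

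Let $t_r\in H_r\otimes H_r$ be an invariant *unit* vector. Its squared Schmidt coefficients are the eigenvalues of $Q_r/d_r$.

We use the following estimate of Vergnioux [V, Lemma 4.8]; see also [BVY, §3]. We state it for the normalized vector $t_r$. There is a constant $\kappa_q<\infty$ such that, whenever $0\le r\le\min(n,l)$ and $k=n+l-2r$, the intertwiner
$$V=\kappa\,(p_n\otimes p_l)(1_{H_{n-r}}\otimes t_r\otimes1_{H_{l-r}})\big|_{H_k}\colon H_k\to H_n\otimes H_l\tag{7.1}$$
is an isometry for some $0<\kappa\le\kappa_q$.

### A square function estimate

For $I\subset(0,\infty)$, let $M_n(I)$ be the number of eigenvalues of $Q_n$ in $I$, counted with multiplicity. Write $M_n(t)=M_n((0,t])$. A *half-line* is a set of the form $(0,t]$ or $[t,\infty)$.

**Lemma 7.1.** *Let $I$ be a half-line and $0\le r\le n$. Regard $P=1_I(Q_n)$ as a projection on $H_{n-r}\otimes H_r$. Then*
$$(\operatorname{Tr}\otimes\mathrm{id})(P)\le m^{-r}M_n(I)\,1 .$$

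*Proof.* Put $M_{-1}=0$. The matrix $Q_1$ has the two distinct eigenvalues $\Lambda^{\pm1}$, each with multiplicity $m$. So the fusion rules give
$$M_{n+1}(t)+M_{n-1}(t)\ge mM_n(\Lambda t)+mM_n(t/\Lambda).$$
By induction on $n$, we get $M_{n+1}(t)\ge mM_n(\Lambda t)$ for all $t$. Indeed, the induction hypothesis gives $M_n(t/\Lambda)\ge M_{n-1}(t)$, and this is trivial for $n=0$.

Iterating, we find that for $I=(0,t]$,
$$M_{n-r}(\nu^{-1}I)\le m^{-r}M_n(I)\qquad(\Lambda^{-r}\le\nu\le\Lambda^r).$$
By symmetry of the spectra, the same holds for $I=[t,\infty)$. Now take the partial trace in
$$P\le1_I(Q_{n-r}\otimes Q_r)=\sum_{\nu\in\operatorname{Sp}Q_r}1_{\nu^{-1}I}(Q_{n-r})\otimes1_{\{\nu\}}(Q_r).\qquad∎$$

The next proof splits products according to the fusion rules, as in the proofs of rapid decay in [V] and [BVY]. The gain $m^{-r}$ from Lemma 7.1 outweighs a modular loss of $\Lambda^{2r}$.

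**Lemma 7.2.** *There is a constant $K=K(F)$ such that, for all $n$, all row vectors $v$, all half-lines $I$ and all $t>0$,*
$$\Big\|\sum_{j:\ \rho_j\in I}e^n_j(v)^*e^n_j(v)\Big\|\le KM_n(I)|v|^2,\tag{7.2}$$
$$\Big\|\sum_{j:\ \rho_j\le t}e^n_j(v)e^n_j(v)^*\Big\|\le KM_n(t)\sum_kt\rho_k|v_k|^2.\tag{7.3}$$

*Proof.* We prove (7.2) first. Sums over $j$ are restricted to $\rho_j\in I$. Let $(\eta_j)$ be the basis of $H_n$ and put $\xi=v^*$. Then $e^n_j(v)=\sqrt{d_n}\,\Phi_n(\eta_j\xi^*)$.

Call the span of the coefficients of $u^l$ *level $l$*. Left multiplication by $e_j^n(v)$ equals $\sum_{r=0}^nX_{j,r}$, where $X_{j,r}$ maps level $l\ge r$ into level $k=n+l-2r$ and vanishes on levels $l<r$.

Let $x=\sqrt{d_l}\,\Phi_l(C)$ with $l\ge r$, so that $\|x\|_2=\|C\|_{HS}$. By (2.3) and (2.4),
$$\|X_{j,r}x\|_2^2=\frac{d_nd_l}{d_k}\,\|V^*(\eta_j\xi^*\otimes C)V\|_{HS}^2 .$$

For $\eta\in H_{n-r}\otimes H_r$, define $\Gamma_\eta\colon H_r\to H_{n-r}$ by $\Gamma_\eta\zeta=(1\otimes t_r^*)(\eta\otimes\zeta)$. Extend $C$ by zero to $H_r\otimes H_{l-r}$. By (7.1), the operator $V^*(\eta_j\xi^*\otimes C)V$ is the compression to $H_k$ of
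$$\kappa^2(\Gamma_{\eta_j}\otimes1)\,C\,(\Gamma_\xi\otimes1)^* .$$

Put $\tau=\Lambda^r/d_r$. We have $\Gamma_\eta\zeta=(1\otimes\omega^*)\eta$, where $\omega=(1\otimes\zeta^*)t_r$ satisfies $|\omega|^2\le\tau|\zeta|^2$. Therefore $\|\Gamma_\xi\|^2\le\tau|v|^2$. By Lemma 7.1,
$$\sum_j|\Gamma_{\eta_j}\zeta|^2=\operatorname{Tr}\big(P(1\otimes\omega\omega^*)\big)\le\tau m^{-r}M_n(I)|\zeta|^2 .$$
That is, $\sum_j\Gamma_{\eta_j}^*\Gamma_{\eta_j}\le\tau m^{-r}M_n(I)$. Combining these estimates gives
$$\sum_j\|X_{j,r}x\|_2^2\le\kappa_q^4\,\frac{d_nd_l}{d_kd_r^2}\Big(\frac{\Lambda^2}m\Big)^rM_n(I)|v|^2\|x\|_2^2 .$$

By (6.1), $d_nd_l/(d_kd_r^2)\le(1-q^2)^{-2}$. For fixed $r$, distinct levels are mapped into orthogonal levels, so the resulting bound holds for every $x\in L^2$. Minkowski's inequality in $r$ now gives (7.2), with
$$K=\kappa_q^4(1-q^2)^{-2}\big(1-\Lambda/\sqrt m\big)^{-2}.$$

This argument works in any orthonormal eigenbasis of $Q_n$. So it applies to the representation $\overline{u^n}\cong u^n$ of (2.1), whose modular matrix is $\operatorname{diag}(\rho_j^{-1})$. Denote the corresponding elements by $\tilde e_j(\cdot)$. Then
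$$e^n_j(v)^*=\rho_j^{1/2}\,\tilde e_j(\tilde v),\qquad\tilde v_k=\rho_k^{1/2}\bar v_k .$$
Hence (7.3) follows from (7.2) for $\overline{u^n}$ and $I=[1/t,\infty)$. ∎

### End of the proof

Let $f\in\mathcal H(O_F^+)$ and put $D_n=\dim H_n$. By Gram–Schmidt, there is an orthonormal basis whose first $p$ vectors span a space containing the last $p$ columns of $C_n(f)$, for every $p$. After replacing $f$ by some $f_U$, we may therefore assume that
$$C_n(f)_{ik}=0\qquad\text{whenever }i+k>D_n+1 .$$
The eigenvalues are increasing and symmetric under inversion, so $\rho_i\rho_{D_n+1-i}=1$. Thus the $i$-th row $v_{n,i}$ of $C_n(f)$ is supported on $\{k:\rho_i\rho_k\le1\}$.

Put $\mu_{n,i}=M_n(\rho_i)\ge i$. Let $n$ run over a finite set, and let $S=\sum_{n,i}|v_{n,i}|^2$. For integers $j$ with $\mu_{n,i}/2<j\le\mu_{n,i}$, define
$$B_{n,i,j}=\mu_{n,i}^{-1/2}E^n_{ji},\qquad y_{n,i,j}=\mu_{n,i}^{-1/2}e^n_j(v_{n,i}).$$
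We estimate the three quantities in (2.7).

* For each $(n,i)$ there are at least $\mu_{n,i}/2$ values of $j$. By (2.2), the left side of (2.7) is at least $S/2$.
* We have $\sum B^*B\le1$. For fixed $n$ and $j$, every contributing $i$ satisfies $i\le\mu_{n,i}<2j$ and $\mu_{n,i}^{-1}\le1/j$. Hence $\sum BB^*\le2$, and so $[B]^2\le3$.
* Every $j$ that occurs satisfies $\rho_j\le\rho_i$. Lemma 7.2 with $t=\rho_i$ and $I=(0,t]$, together with the support condition on $v_{n,i}$, gives $[y]^2\le2KS$.

Therefore $S/2\le\|f\|_{\mathcal H}\sqrt{6KS}$. The finite set of levels was arbitrary, so
$$\|f\|_2^2\le24K\|f\|_{\mathcal H}^2<\infty .\qquad∎$$
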